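\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Dw}{D_{\mathrm{wedge}}}
\newcommand{\Dc}{D_{\mathrm{cap}}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
Let $N(d,\delta)$ be the least number of bits in a sign-linear map from
$\mathbb S^d$ to the Hamming cube that preserves normalized geodesic distance
up to an error $\delta$. Bilyk and Lacey found this number up to a dimensional
constant and a logarithm of $\delta$. We remove the logarithm:
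$N(d,\delta)\approx_d\delta^{-2+2/(d+1)}$ for every $d\ge2$. We also show that
$N(d,\delta)\approx d\delta^{-2}$ when $\delta$ is at least a fixed negative
power of $d$. Both statements are cases of one estimate with absolute constants:
the ratio of $N(d,\delta)$ to $d\,\delta^{-2+2/(d+1)}$ lies between two negative
powers of $\kappa=\min\{d,1+\log(1/\delta)/\log d\}$. The upper bound is proved by
partial coloring. The lower bound comes from a Markov inequality for anisotropic
Gaussian averages of the embedding error.
\end{abstract}

\title[One Bit Sensing and Wedge Discrepancy]{One Bit Sensing, Partial Colorings,
and the Order of the Wedge Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How many hyperplanes through the origin are needed, if the distance between any
two points of the sphere is to be read off, to a given accuracy, by counting the
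hyperplanes that pass between them? We answer this question up to a constant
factor in every fixed dimension, and also in high dimensions when the accuracy is
polynomial in the dimension.

Throughout, $d\ge2$, $n=d+1$, and $\Sd$ is the unit sphere of $\R^n$, with the
metric $d(x,y)=\pi^{-1}\arccos(x\cdot y)$. Write $s_x(z)=\sgn(z\cdot x)$, where
$\sgn0=1$. A set $Z=\{z_1,\dots,z_N\}\subset\Sd$ defines the \emph{sign-linear}
map $\varphi_Z(x)=(s_x(z_j))_{j\le N}$ into $\{-1,1\}^N$. The Hamming distance
$d_H$ on the cube is normalized to have diameter one.

\begin{definition}
For $0<\delta<1$, the map $\varphi_Z$ has the \emph{$\delta$-restricted isometry
property} ($\delta$-RIP) if
\[
\sup_{x,y\in\Sd}\bigl|d_H(\varphi_Z(x),\varphi_Z(y))-d(x,y)\bigr|<\delta .
\]
The least cardinality of such a set $Z$ is denoted by $N(d,\delta)$.
\end{definition}

Bilyk and Lacey \cite{BL} proved that
\begin{equation}\label{e.BL}
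b_d\,\delta^{-2+\frac2{d+1}}\le N(d,\delta)\le
\max\Bigl\{100d,\ Cd^{\frac52-\frac2{d+1}}\,\delta^{-2+\frac2{d+1}}
\Bigl(1+\log\frac d\delta\Bigr)^{\frac d{d+1}}\Bigr\},
\end{equation}
with an unspecified $b_d>0$. Our improvement is expressed through the parameter
\[
\kappa(t)=\min\Bigl\{d,\ 1+\frac{\log t}{\log d}\Bigr\},\qquad t\ge1 .
\]
The letters $C,c$ and the symbols $\lesssim,\gtrsim,\approx$ refer to
\emph{absolute} constants, unless a subscript says otherwise.

\begin{theorem}\label{t.main}
For all $d\ge2$ and $0<\delta<1$, with $\kappa=\kappa(1/\delta)$,
\[
\max\Bigl\{\frac d{\kappa^{9/2}},\frac1{\sqrt d}\Bigr\}\,\delta^{-2+\frac2{d+1}}
\ \lesssim\ N(d,\delta)\ \lesssim\
\frac{d\log^3(2\kappa)}{\kappa^{1/2}}\,\delta^{-2+\frac2{d+1}} .
\]
\end{theorem}

Since $\kappa\le d$, and since $\delta\ge d^{-A}$ implies $\kappa\le1+A$ and
$\delta^{2/(d+1)}\ge e^{-A}$, we obtain the following.

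\begin{corollary}\label{c.main}
\textup{(a)} For every $d\ge2$, $N(d,\delta)\approx_d\delta^{-2+\frac2{d+1}}$.

\textup{(b)} If $d^{-A}\le\delta<1$, then $N(d,\delta)\approx_A d\,\delta^{-2}$.

\textup{(c)} Always $N(d,\delta)\lesssim d\,\delta^{-2+\frac2{d+1}}$. This bound
is sharp up to a constant on a set of pairs $(d,\delta)$ if and only if
$\kappa(1/\delta)$ is bounded on that set.
\end{corollary}

For $\delta\le d^{-d}$ the factor $d^{5/2}$ of \eqref{e.BL} thus drops to
$\sqrt d\log^3d$, with no logarithm of $\delta$. We do not determine the exact
dependence on $\kappa$. When $\kappa$ is unbounded, the two sides of
Theorem~\ref{t.main} differ by a factor of at most
$C\min\{\kappa^4,d\kappa^{-1/2}\}\log^3(2\kappa)$.

\subsection*{One-Bit Sensing}
The literature deals mainly with independent random hyperplanes. Plan and
Vershynin \cite{PV} showed that $Cd\delta^{-6}$ of them give a $\delta$-RIP map,
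and Oymak and Recht \cite{OR} obtained $Cd\delta^{-2}$. By
Corollary~\ref{c.main}, no design of the measurements beats the latter bound by
more than a constant factor while $\delta\ge d^{-O(1)}$. On the other hand,
$N(d,\delta)=o(d\delta^{-2})$ whenever $\log(1/\delta)/\log d\to\infty$. In high
dimensions this gain appears long before the correction $\delta^{2/(d+1)}$
becomes visible.

\subsection{Discrepancy}
Let $\sigma$ be the uniform probability measure on $\Sd$, and let $\mu_Z$ be the
uniform probability measure on $Z$. The \emph{wedge}
$W_{xy}=\{z:s_x(z)\ne s_y(z)\}$ has measure $d(x,y)$ and indicator
$(1-s_xs_y)/2$. Hence, as observed in \cite{BL}, $\varphi_Z$ is $\delta$-RIP
exactly when
\begin{equation}\label{e.Dw}
\Dw(Z):=\sup_{x,y}|\mu_Z(W_{xy})-\sigma(W_{xy})|
=\frac12\sup_{x,y}\Bigl|\int s_xs_y\,d(\mu_Z-\sigma)\Bigr|
\end{equation}
is less than $\delta$. The cap discrepancy $\Dc(Z)$ is defined in the same way
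from the sets $\{z:z\cdot x\ge t\}$.

\subsection{A point of reference: half-spaces}
In fixed dimension, jittered sampling gives discrepancy of order
$N^{-\frac12-\frac1{2d}}\sqrt{\log N}$ for caps (Beck \cite{Beck}), slices
(Bl\"umlinger \cite{Blu}) and wedges \cite{BL}. Matou\v sek \cite{M95} removed
the logarithm for half-spaces of $\R^d$, and so for hemispheres of $\Sd$, by
chaining and partial coloring. His theorem depends on the number of parameters of
the family. Wedges have $2d$ parameters, and for them it yields only
$N^{-\frac12-\frac1{4d}}$.

Smirnov \cite{Sm} recently proved that any $m$ points in the plane have a
coloring with discrepancy $O(m^{1/4})$ for all triangles. Through central
projection, his result accounts for the case $d=2$ of
Corollary~\ref{c.main}(a). We know of no earlier proof of (a) for $d\ge3$, nor of
the lower bound in (b).

\subsection{Main results}
Put $\psi(\kappa)=\kappa^{-1/4}\log^{3/2}(2\kappa)$, and note that
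$\psi(\kappa')\lesssim\psi(\kappa)$ for $\kappa'\ge\kappa\ge1$.

\begin{theorem}\label{t.disc}
Let $d\ge2$, $N\ge1$ and $\kappa=\kappa(N)$.
\begin{description}
\item[Upper Bound] Some $N$-point set $Z\subset\Sd$ satisfies
\begin{equation}\label{e.upper}
\Dw(Z)\lesssim\sqrt d\,\psi(\kappa)\,N^{-\frac12-\frac1{2d}} .
\end{equation}
\item[Lower Bound] If $N>d$, every $N$-point set $Z\subset\Sd$ satisfies
\begin{equation}\label{e.lower}
\Dw(Z)\gtrsim\max\bigl\{\sqrt d\,\kappa^{-9/4},\,d^{-1/4}\bigr\}\,
N^{-\frac12-\frac1{2d}} .
\end{equation}
\end{description}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $A=d\psi(\kappa(1/\delta))^2\gtrsim1$ and
$N=\lceil C_0A\delta^{-2d/(d+1)}\rceil$, where $C_0$ is large and in particular
$C_0A\ge1$. Then $N\ge1/\delta$, and \eqref{e.upper} gives a set with
$\Dw(Z)^2\lesssim AN^{-1-1/d}\le\delta^2/C_0$. This proves the upper bound.

Now let $N=N(d,\delta)$. If $\#Z\le d$, some unit vector $x_0$ is orthogonal to
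$Z$. The nearly antipodal directions $\pm x_0+\varepsilon u$ then have the same
image, so $\Dw(Z)=1$. Thus $N>d$. Also $N\lesssim d\delta^{-2}$, whence
$\kappa(N)\lesssim\kappa:=\kappa(1/\delta)$. By \eqref{e.lower},
$\delta^2\gtrsim BN^{-1-1/d}$ with $B=\max\{d\kappa^{-9/2},d^{-1/2}\}$. Since
$B\le d$, we have $B^{d/(d+1)}\gtrsim B$, and the lower bound follows.
\end{proof}

We prove \eqref{e.upper} in \S\ref{s.upper} and \eqref{e.lower} in
\S\ref{s.lower}. Several ideas are borrowed. The chaining scheme is Matou\v sek's
\cite{M95}, and the pairing in \S\ref{s.pairs} is that of Chazelle and Welzl
\cite{CW}. Cancelling a polynomial exactly, and treating the remainder as an
average of equatorial bands, is also the method of Li \cite{Li} for embeddings
into $\ell_p^N$ in fixed dimension. The argument of \S\ref{s.L2} is that of Bilyk
and Brauchart \cite{BB} for caps. Extracting a linear term by a polynomial
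inequality goes back to Pisier \cite{Pi}, and Lemma~\ref{l.core} is a finite form
of Nikishin's factorization theorem \cite{Ni}.

\section{Partial colorings}\label{s.upper}

We obtain $Z$ by repeatedly halving a large random set, and each halving is built
from partial colorings. The main point is to write $s_xs_y$ as a sum of products
in which one factor is small. We chain over the small factor only, and absorb the
other factor into a seminorm.

\subsection{Tools}
Besides Dudley's entropy bound and Gaussian concentration, we use three known
results. Here $\gamma$ is the standard Gaussian measure.

\smallskip
\emph{Packing} (Haussler \cite{Ha}; for this form see the proof of
\cite[Lemma 5.14]{M99}, or \cite{Mu}). Let a family of $\pm1$-valued functions on
a probability space have VC dimension at most $V$, and at most $\Pi(k)$ sign
patterns on any $k$ points. A subfamily whose members pairwise differ on sets of
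measure at least $\varepsilon\in(0,1]$ has at most
$2\Pi(\lceil CV/\varepsilon\rceil)$ members.

We apply this to $\sgn(z\cdot x-t)$ in two ways, both with $V\le d+2$. First,
regard it as a function of $(z,t)$ indexed by $x\in\Sd$. Stereographic projection
and Warren's bound \cite{Wa} on sign patterns of quadratic polynomials in $d$
variables give $\Pi(k)\le(Ck/d)^d$ for $k\ge d$. So, for every probability measure
on $\Sd\times\R$,
\begin{equation}\label{e.pack}
\text{an $\varepsilon$-separated set of indices $x\in\Sd$ has at most
$(C/\varepsilon)^d$ elements.}
\end{equation}
Second, regard it as a function of $z$ indexed by $(x,t)$. Sauer's lemma then
gives the bound $(C/\varepsilon)^{d+2}$.

\smallskip
\emph{Gaussian correlation} (Royen \cite{Ro}). For closed symmetric convex sets,
$\gamma(K\cap K')\ge\gamma(K)\gamma(K')$.

\smallskip
\emph{Partial coloring} (Reis and Rothvoss \cite{RR}). Let $K\subset\R^m$ be
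symmetric and convex with $\gamma(K)\ge e^{-2m}$, let $H$ be a subspace with
$\dim H\ge m/4$, and let $w\in[-1,1]^m$. Then there is $v\in CK\cap H$ such that
$w+v\in[-1,1]^m$ and at least $m/8$ coordinates of $w+v$ equal $\pm1$.

\subsection{Chaining with a multiplier}
Let $Y\subset\Sd$ have $m\ge8$ points. Vectors in $\R^Y$ are multiplied
pointwise, $|\cdot|$ is the Euclidean norm, and
\[
\|u\|_*=\sup_{x\in\Sd,\ t\in\R}\Bigl|\sum_{z\in Y}u(z)\sgn(z\cdot x-t)\Bigr| .
\]
Let $g$ be a standard Gaussian vector in $\R^Y$, and let $b\in\R^Y$. The packing
bound for the measure $b(z)^2/|b|^2$ and Dudley's inequality give
$\E\|gb\|_*\lesssim\sqrt d\,|b|$. The map $g\mapsto\|gb\|_*$ is $|b|$-Lipschitz.
Therefore
\begin{equation}\label{e.mult}
\gamma\{v:\|vb\|_*>(C\sqrt d+t)|b|\}\le e^{-t^2/2},\qquad t>0 .
\end{equation}

\begin{lemma}\label{l.chain}
Let $E\ge d$, and let $\mathcal A\subset\R^Y$ lie in the ball of radius $R$ about
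the origin. Suppose that for every $k\ge0$ some subset
$\mathcal A_k\subset\mathcal A$ of size at most $me^{(k+1)E}$ is $2^{-k}R$-dense
in $\mathcal A$. Then
\[
\gamma\Bigl\{v:\sup_{a\in\mathcal A}\|va\|_*\le CR\sqrt E\Bigr\}\ge e^{-m}.
\]
\end{lemma}

\begin{proof}
Put $\mathcal A_{-1}=\{0\}$. For $a\in\mathcal A_k$, let $b$ be the difference
between $a$ and a nearest point of $\mathcal A_{k-1}$, so that $|b|\le2^{1-k}R$.
By \eqref{e.mult}, the symmetric convex set
$\{v:\|vb\|_*\le C2^{-k}R\sqrt{(k+1)E}\}$ has measure at least $1-e^{-3(k+1)E}$.
By Gaussian correlation, the intersection of all these sets has measure at least
\[
\prod_{k\ge0}\bigl(1-e^{-3(k+1)E}\bigr)^{me^{(k+1)E}}\ge e^{-m}.
\]
On this intersection, telescoping gives $\|va\|_*\lesssim R\sqrt E$ on
$\bigcup_k\mathcal A_k$, and this union is dense in $\mathcal A$.
\end{proof}

\begin{definition}
The set $Y$ \emph{admits a step with error $B$} if for each $w\in(-1,1)^Y$ there
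is $v\in\R^Y$ such that $w+v\in[-1,1]^Y$, at least $m/8$ coordinates of $w+v$
equal $\pm1$, and
\[
\sum_Yv=0,\qquad\|v\|_*\le C\sqrt{dm},\qquad
\sup_{x,y\in\Sd}\Bigl|\sum_Yv\,s_xs_y\Bigr|\le B .
\]
\end{definition}

The set $K_0=\{v:\|v\|_*\le C\sqrt{dm}\}$ has measure at least $1/2$ by
\eqref{e.mult}. Intersecting with it will secure the middle condition.

\subsection{A step on an arbitrary set}\label{s.pairs}

\begin{lemma}\label{l.step1}
Every set $Y\subset\Sd$ of $m\ge8$ points admits a step with error
$C\sqrt d\,m^{\frac12-\frac1{2d}}$.
\end{lemma}

\begin{proof}
We first choose $\lceil m/4\rceil$ disjoint pairs in $Y$ so that every $s_x$
separates at most $Cm^{1-1/d}$ of them. Let $P$ be the number of distinct
restrictions $s_x|_Y$. Then $\log P\lesssim m^{1-1/d}$: use $P\le2^m$ if
$m\le2^d$, and otherwise $\log P\le d\log(Cm)\lesssim\log^2m$.

Choose the pairs one at a time, giving each restriction the weight $2^j$, where
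$j$ is the number of chosen pairs that it separates. More than $m/2$ points are
available at each stage. By \eqref{e.pack}, with $t=0$ and the roles of $x$ and
$z$ exchanged, two of them are separated by at most a fraction $Cm^{-1/d}$ of the
total weight. Take these two as the next pair. The final total weight is at most
$P\exp(Cm^{1-1/d})$, which gives the required bound on $j$.

Let $H$ consist of the vectors that vanish at unpaired points and satisfy
$v(u')=-v(u)$ for each pair $(u,u')$. Then $\dim H\ge m/4$, and $\sum v=0$ on
$H$. Define
\[
a_x(u)=s_x(u)-s_x(u'),\qquad a'_x(u')=s_x(u')-s_x(u),
\]
where $a_x$ is zero except at the first members of pairs, and $a'_x$ is zero
except at the second members. We have
\[
s_x(u)s_y(u)-s_x(u')s_y(u')=a_x(u)s_y(u)-a'_y(u')s_x(u'),
\]
so that, for $v\in H$,
\[
\Bigl|\sum_Yv\,s_xs_y\Bigr|=\Bigl|\sum_Yv\,a_xs_y+\sum_Yv\,a'_ys_x\Bigr|
\le\|va_x\|_*+\|va'_y\|_* .
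\]

The family $\mathcal A=\{a_x,a'_x:x\in\Sd\}$ lies in the ball of radius
$R=Cm^{\frac12-\frac1{2d}}$. Moreover,
$|a_x-a_{x'}|^2\le8m\,\mu_Y\{s_x\ne s_{x'}\}$, and likewise for $a'$. By
\eqref{e.pack} with $\varepsilon=4^{-k}m^{-1/d}/8$, the family has a
$2^{-k}R$-dense subset of size at most $2m(C4^k)^d$. So Lemma~\ref{l.chain}
applies with $E=Cd$. Intersect the resulting convex set with $K_0$, and apply the
partial coloring theorem in $H$.
\end{proof}

This lemma alone gives \eqref{e.upper} without the factor $\psi(\kappa)$. To gain
that factor we replace the pairs by polynomials.

\subsection{A step inside a well-distributed set}

\begin{lemma}\label{l.step2}
There is an absolute constant $\kappa_0$ with the following property. Let
$X\subset\Sd$ have $M$ points, with $\kappa=\kappa(M)\ge\kappa_0$ and
$\Dc(X)\le M^{-1/3}$. Then every $Y\subset X$ with $m\ge M/\kappa$ points admits
a step with error
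$C\kappa^{-1/4}\sqrt{d\log\kappa}\;M^{\frac12-\frac1{2d}}$.
\end{lemma}

\begin{proof}
\emph{Parameters.} Note that $d\ge\kappa\ge\kappa_0$ and
$M\ge d^{\kappa-1}\ge n^{\kappa/2}$. Set
\[
(L,\tau)=
\begin{cases}
\bigl(\lfloor\kappa/10\rfloor,\ 3\sqrt{L/n}\bigr),&M\le24^d,\\
\bigl(\lfloor dM^{1/d}/24\rfloor,\ 1\bigr),&M>24^d,
\end{cases}
\qquad\lambda=\frac L{8e\tau},\qquad\eta=\frac{\sqrt n}\lambda .
\]
The polynomials of degree less than $L$ on $\Sd$ form a space of dimension at
most $M/(2\kappa)$. Indeed, the dimension is at most $n^{2L}\le M^{2/5}$ in the
first case, and at most
$2\binom{L+d}d\le2(eM^{1/d}/12)^d\le M/(2d)$ in the second. So the subspace
$H\subset\R^Y$ orthogonal to these polynomials has dimension at least $m/2$, and
$\sum v=0$ on $H$. Next,
\begin{equation}\label{e.tau}
\|z\cdot x\|_{L^{2L}(\mu_X)}\le\tau|x|,\qquad x\in\R^n .
\end{equation}
This is trivial in the second case. In the first, for $|x|=1$,
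\[
\int(z\cdot x)^{2L}d\mu_X\le\int(z\cdot x)^{2L}d\sigma+2\Dc(X)
\le(2L/n)^L+2n^{-L}\le\tau^{2L}.
\]
Finally, in the first case $\eta\approx\kappa^{-1/2}$ and $M^{1/d}\approx1$. In
the second, $\eta\approx d^{-1/2}M^{-1/d}$ and $\sqrt d\le\kappa\le d$. In both
cases
\begin{equation}\label{e.eta}
\kappa^{-1}M^{-1/d}\lesssim\eta\lesssim\kappa^{-1/2}M^{-1/d},\qquad
M^{-1/3}+4^{-L}\lesssim\eta .
\end{equation}

\emph{Decomposition.} Fix a probability density $h$ in the Schwartz class whose
Fourier transform $\int e^{-i\xi t}h(t)\,dt$ vanishes for $|\xi|>1$, and let
$p=\sgn*h$. Since $p'=2h$, the function $p$ and all its derivatives are bounded
by one. Put
\[
p_x(z)=p(\lambda z\cdot x)=\int\sgn(z\cdot x-t/\lambda)\,h(t)\,dt,\qquad
\rho_x=s_x-p_x .
\]
Let $Q(a,b)$ be $p(a)p(b)$ minus its Taylor polynomial of degree $L-1$ at the
origin, and let $Q_{x,y}(z)=Q(\lambda z\cdot x,\lambda z\cdot y)$. We have
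$s_xs_y=\rho_xs_y+\rho_yp_x+p_xp_y$, and $p_x$ is an average of the functions
that define $\|\cdot\|_*$. Hence, for $v\in H$,
\begin{equation}\label{e.dec}
\Bigl|\sum_Yv\,s_xs_y\Bigr|\le\|v\rho_x\|_*+\|v\rho_y\|_*
+\Bigl|\sum_Yv\,Q_{x,y}\Bigr| .
\end{equation}

\emph{The terms with $\rho$.} The signs of $z\cdot x$ and $z\cdot x-t/\lambda$
can differ only if $|z\cdot x|\le|t|/\lambda$. This band has $\sigma$-measure at
most $\sqrt n|t|/\lambda=\eta|t|$. By Jensen's inequality and \eqref{e.eta},
\[
\sum_Y\rho_x^2\le4M\int\bigl(\eta|t|+2\Dc(X)\bigr)h(t)\,dt\le C\eta M=:R^2 .
\]
Let $\mathbb P$ be the law of $(z,t)$, where $z$ is uniform in $Y$, and $t$ is
independent of $z$, equal to $0$ with probability $1/2$, and otherwise
distributed with density $\lambda h(\lambda t)$. Jensen's inequality gives
\[
|\rho_x-\rho_{x'}|^2\le16m\,
\mathbb P\{\sgn(z\cdot x-t)\ne\sgn(z\cdot x'-t)\}.
\]
By \eqref{e.pack} and \eqref{e.eta}, the family $\{\rho_x\}$ has a
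$2^{-k}R$-dense subset of size at most
$(C4^k\kappa)^dM\le m\kappa(C4^k\kappa)^d$. Lemma~\ref{l.chain}, with
$E=Cd\log\kappa$, gives a symmetric convex set $K_1$ of measure at least $e^{-m}$
on which $\sup_x\|v\rho_x\|_*\lesssim\sqrt{\eta Md\log\kappa}$.

\emph{The term with $Q$.} Both partial derivatives of $Q$ are bounded by
$(|a|+|b|)^{L-1}/(L-1)!$. Let $x,y,x',y'$ lie in the unit ball. Integration along
a segment, H\"older's inequality and \eqref{e.tau} give
\[
\|Q_{x,y}-Q_{x',y'}\|_{L^2(\mu_X)}
\le\frac{(2\lambda\tau)^L}{(L-1)!}\bigl(|x-x'|+|y-y'|\bigr),
\]
and the constant here is at most $L4^{-L}\le2^{-L}$. Since $Q_{0,0}=0$, Dudley's
inequality yields
\[
\E\sup_{x,y}\Bigl|\sum_Yg\,Q_{x,y}\Bigr|\lesssim2^{-L}\sqrt{dM}
\lesssim\sqrt{\eta Md}.
\]
So the last term of \eqref{e.dec} is at most $C\sqrt{\eta Md}$, for all $x,y$, on
a symmetric convex set $K_2$ of measure at least $1/2$.

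By Gaussian correlation, $\gamma(K_0\cap K_1\cap K_2)\ge e^{-2m}$. The partial
coloring theorem gives a step with error $C\sqrt{\eta Md\log\kappa}$, and
\eqref{e.eta} finishes the proof.
\end{proof}

\subsection{Halving. Proof of the upper bound \eqref{e.upper}}
Let $X$ have an even number $M$ of points, and let $\kappa=\kappa(M)$. If
$\kappa\ge\kappa_0$, assume also that $\Dc(X)\le M^{-1/3}$. Starting from
$w=0\in\R^X$, perform steps on the set $Y=\{z:|w(z)|<1\}$, whose size $m$
decreases geometrically.

If $\kappa\ge\kappa_0$, use Lemma~\ref{l.step2} as long as $m\ge M/\kappa$. This
takes $O(\log\kappa)$ steps. In all remaining cases use Lemma~\ref{l.step1},
until $m<8$. Because $\frac12-\frac1{2d}\ge\frac14$, the errors of these
remaining steps sum to at most
\[
C\sqrt d\,(M/\kappa)^{\frac12-\frac1{2d}}
\le C\sqrt d\,\kappa^{-1/4}M^{\frac12-\frac1{2d}} .
\]
At the end $\sum w=0$ and $M$ is even. So the sum of the last $m<8$ coordinates
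is an integer of the same parity as $m$, and we can round them to $\pm1$ without
changing their sum. This costs an additive constant. We obtain
$\chi\in\{-1,1\}^X$ with
\[
\sum_X\chi=0,\qquad\|\chi\|_*\lesssim\sqrt{dM},\qquad
\sup_{x,y}\Bigl|\sum_X\chi\,s_xs_y\Bigr|
\lesssim\sqrt d\,\psi(\kappa)M^{\frac12-\frac1{2d}} .
\]
The set $X'=\{\chi=1\}$ has $M/2$ points, and
$\mu_{X'}-\mu_X=M^{-1}\sum_z\chi(z)\delta_z$. Therefore
\begin{align}
\Dc(X')&\le\Dc(X)+C\sqrt{d/M},\label{e.h1}\\
\Dw(X')&\le\Dw(X)+C\sqrt d\,\psi(\kappa(M))M^{-\frac12-\frac1{2d}} .\label{e.h2}
\end{align}
The constant in \eqref{e.h1} does not depend on $\kappa_0$.

Start with $M_0=2^JN$ independent uniform points. Caps and wedges have VC
dimension $O(d)$, so with positive probability the points are distinct and both
discrepancies are at most $C\sqrt{d/M_0}$. Halve the set $J$ times. By
\eqref{e.h1}, each intermediate set, of size $M$ say, has cap discrepancy at most
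$C\sqrt{d/M}$. If $\kappa(M)\ge\kappa_0$, then $M\ge d^{\kappa_0-1}$, and this
bound is below $M^{-1/3}$ provided $\kappa_0$ was chosen large enough. So every
halving is justified. Summing \eqref{e.h2} over $M=2N,4N,\dots,2^JN$, with $J$
large, proves \eqref{e.upper}. \qed

\section{Lower bounds for the wedge discrepancy}\label{s.lower}

Fix $Z$ with $N>d$ points, and write $\mu=\mu_Z-\sigma$ and $D=\Dw(Z)$. By
\eqref{e.Dw},
\begin{equation}\label{e.hyp}
\Bigl|\int s_xs_y\,d\mu\Bigr|\le2D\qquad\text{for all nonzero }x,y\in\R^n .
\end{equation}
A pair of points at distance $1/(2N)$ shows that $D\ge1/(2N)$.

Recall that centered jointly Gaussian variables $\xi,\xi'$ with correlation $t$
satisfy $\E\sgn\xi\sgn\xi'=\frac2\pi\arcsin t$. We also use the moments
$M_j=\int(z\cdot x)^{2j}d\sigma(z)$, where $|x|=1$. They decrease in $j$, and
\begin{equation}\label{e.mom}
n^{-j}\le M_j\le\min\bigl\{(2j/n)^j,\ (d/j)^{d/2}\bigr\}.
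\end{equation}
The bounds involving $n$ follow from $M_j=\prod_{i=0}^{j-1}\frac{2i+1}{n+2i}$.
For the remaining one, use $\cos\theta\le e^{-\theta^2/2}$ and
$\sin\theta\le\theta$ in polar coordinates, which gives
$M_j\le\pi^{-1/2}\Gamma(n/2)j^{-d/2}$.

\subsection{The $L^2$ bound}\label{s.L2}
Average the square of \eqref{e.hyp} over independent uniform $x,y$. The result is
the Stolarsky principle of \cite{BL}, in the form
\[
4D^2\ge\iint\Bigl(\frac2\pi\arcsin(z\cdot z')\Bigr)^2d\mu\,d\mu
=\sum_{j\ge1}c_j\iint(z\cdot z')^{2j}d\mu\,d\mu,
\]
where the Taylor coefficients satisfy $c_j\approx j^{-3/2}$. Each double integral
on the right is nonnegative. It is also at least $1/N-M_j$, as one sees by
keeping only the diagonal of $Z\times Z$. By \eqref{e.mom}, $M_j\le1/(2N)$ for
$j\ge2dN^{2/d}$. Summing over these $j$ gives
\begin{equation}\label{e.L2}
D^2\gtrsim d^{-1/2}N^{-1-1/d}.
\end{equation}

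Now set
\[
m=\lceil6\log N/\log n\rceil\ge6,\qquad\text{so that}\qquad
\kappa(N)\ge\min\{d,m/6\}.
\]
If $m>n^{1/3}/2$, then $d\kappa(N)^{-9/2}\lesssim d^{-1/2}$, and \eqref{e.L2}
proves \eqref{e.lower}. If $D$ exceeds a fixed positive constant, \eqref{e.lower}
is trivial because $N>d$. So we assume from now on that $m\le n^{1/3}/2$ and that
$D$ is smaller than a suitable absolute constant. As $m\le6\kappa(N)$, it remains
to prove that
\begin{equation}\label{e.goal}
D^2\gtrsim n\,m^{-9/2}N^{-1}.
\end{equation}

To gain the factor $n$, we average \eqref{e.hyp} over Gaussian perturbations of
$x$ and differentiate with respect to their covariance. This bounds the
Hilbert--Schmidt norm of an $n\times n$ matrix by $Cm^2D/\sqrt n$. We then
estimate the same norm from below on average.

\subsection{Quadratic forms on $Z$}
For a symmetric matrix $V$, put
\[
r_V(z)=z^TVz-\frac{\tr V}n .
\]
Let $\mathcal B$ be the ball $\|V\|_{\HS}\le\sqrt n/2$ of symmetric matrices, and
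let $\mathcal B_+$ consist of its positive semidefinite elements. Fix
$V\in\mathcal B_+$ and write $r=r_V$. Since $\tr V\le n/2$, we have $r\ge-1/2$.
For $0\le s\le1$, the matrix
\[
\Sigma_s=\Bigl(1-\frac{s\tr V}n\Bigr)I+sV\quad\text{satisfies}\quad
\Sigma_s\succeq\tfrac12I,\qquad z^T\Sigma_sz=1+sr(z)\quad(z\in\Sd).
\]

Let $V_0=V-(\tr V/n)I$, and let $g$ be standard Gaussian in $\R^n$. Gaussian
hypercontractivity gives $\|g^TV_0g\|_m\le\sqrt2\,m\|V_0\|_{\HS}$. Also
$g^TV_0g=|g|^2r(g/|g|)$, where the two factors are independent and
$\||g|^2\|_m\ge n$. Hence
\begin{equation}\label{e.sig}
\int|2r|^m\,d\sigma\le\bigl(\sqrt2\,m/\sqrt n\bigr)^m\le n^{-m/6}
\le\frac1N\le2D .
\end{equation}
The next lemma transfers this smallness from $\sigma$ to $\mu_Z$. Put
\[
\zeta=\frac{\sqrt{1+r}-1}{\sqrt{1+r}+1},\qquad\text{so that}\qquad
|\zeta|\le\min\{1,|r|\}.
\]

\begin{lemma}\label{l.tail}
For $V\in\mathcal B_+$,
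\[
\int\zeta^{2m}\,d(\mu_Z+\sigma)\lesssim D\qquad\text{and}\qquad
(\mu_Z+\sigma)\{r>m^2\}\lesssim D .
\]
\end{lemma}

\begin{proof}
Average \eqref{e.hyp} over centered jointly Gaussian $x,y$, each with covariance
$\Sigma_s$, and with cross-covariance $I/4$. With $f(w)=\arcsin\frac1{4w}$, this
gives
\begin{equation}\label{e.f}
\Bigl|\int f(1+sr)\,d\mu\Bigr|\le\pi D,\qquad0\le s\le1 .
\end{equation}
Substitute $s=(1+\cos\vartheta)/2$, and write $F_r(\vartheta)=f(1+sr)$.

Let $S$ be the de la Vall\'ee Poussin operator. Its multipliers $v_j\in[0,1]$
equal $1$ for $j\le m$ and $0$ for $j\ge2m$, and its norm on continuous functions
is at most $3$. For $F=\sum_jF^{(j)}\cos j\vartheta$, define
\[
\ell(F)=\frac{(F-SF)(0)+(F-SF)(\pi)}2=\sum_{j\text{ even}}(1-v_j)F^{(j)} .
\]
This functional has norm at most $4$, and it annihilates polynomials in $s$ of
degree at most $m$. Since $f$ is bounded and analytic for $|w|>1/4$, Taylor's
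formula at $w=1$ gives $|\ell(F_r)|\lesssim|2r|^m$ for $|r|\le1/2$. For $r>1/2$
the same bound is trivial. Applying $\ell$ to \eqref{e.f} and using
\eqref{e.sig}, we get
\begin{equation}\label{e.ell}
\int\ell(F_r)\,d\mu_Z\lesssim D .
\end{equation}

We next bound $\ell(F_r)$ from below. The function $f(w)-\frac1{4w}$ is a
positive combination of negative powers of $w$, so its even derivatives are
positive for $w>1/4$. Substitute $w=1+\frac r2+\frac r2\cos\vartheta$ and expand
about $1+\frac r2$. The series converges because $r\ge-1/2$. Its even terms are
nonnegative multiples of $\cos^{2i}\vartheta$, whose cosine coefficients are
nonnegative, and its odd terms contribute only to odd frequencies. So the even
cosine coefficients of $F_r$ dominate those of
\[
\frac1{4(1+sr)}=\frac1{4\sqrt{1+r}}
\Bigl(1+2\sum_{j\ge1}(-\zeta)^j\cos j\vartheta\Bigr).
\]
Since $1-\zeta^2=4\sqrt{1+r}\,(\sqrt{1+r}+1)^{-2}$, it follows that
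\[
\ell(F_r)\ge\frac{\zeta^{2m}}{2\sqrt{1+r}\,(1-\zeta^2)}\ge\frac{\zeta^{2m}}8 .
\]
Together with \eqref{e.ell}, this proves the first claim for $\mu_Z$. For
$\sigma$ it follows from \eqref{e.sig}. The second claim follows from the first,
since $r>m^2$ implies $\zeta^{2m}\ge(\frac{m-1}{m+1})^{2m}\ge1/81$.
\end{proof}

The form $r_V$ may be very large on the exceptional set $\{r_V>m^2\}$. We deal
with this by discarding a small part of $Z$, chosen independently of $V$.

\begin{lemma}\label{l.core}
There is $Z_0\subset Z$ with $\mu_Z(Z_0)\lesssim D$ such that the restriction
$\nu$ of $\mu_Z$ to $Z\setminus Z_0$ satisfies
\[
\int_{\{r_V>m^2\}}r_V\,d\nu\lesssim m^2D\qquad\text{for all }V\in\mathcal B_+ .
\]
\end{lemma}

\begin{proof}
Let $T=2m^2$. Apply Lemma~\ref{l.tail} to the positive and negative parts of a
matrix $V\in\mathcal B$. This gives $\mu_Z\{|r_V|>T\}\le\varepsilon$ for all
$V\in\mathcal B$, with $\varepsilon=CD$. Choose successively, for as long as
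possible, disjoint sets $E_l\subset Z$, matrices $V_l\in\mathcal B$ and numbers
$t_l\ge1$ such that
\[
|r_{V_l}|>4t_lT\ \text{ on }E_l,\qquad\mu_Z(E_l)>3\varepsilon t_l^{-2}.
\]
We claim that $\sum_l\mu_Z(E_l)\le3\varepsilon$ after every choice, and
consequently $\sum_lt_l^{-2}<1$.

By induction, $\sum_lt_l^{-2}\le2$ after a new choice. Let
$V=\sum_l\pm V_l/(4t_l)$, with independent random signs. Then
$\E\|V\|_{\HS}^2\le\frac18\cdot\frac n4$, so $V\in\mathcal B$ with probability at
least $7/8$. For $z\in E_l$, conditioning on all signs but the $l$-th shows that
$|r_V(z)|>T$ with probability at least $1/2$. Therefore
\[
\frac38\sum_l\mu_Z(E_l)\le
\E\bigl[\mathbf 1_{\{V\in\mathcal B\}}\,\mu_Z\{|r_V|>T\}\bigr]\le\varepsilon,
\]
which proves the claim.

Let $Z_0=\bigcup_lE_l$. No further choice is possible, so
$\nu\{|r_V|>4tT\}\le3\varepsilon t^{-2}$ for all $t\ge1$ and $V\in\mathcal B$.
The integral in the lemma is thus at most
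$4T\mu_Z\{r_V>m^2\}+12T\varepsilon\int_1^\infty t^{-2}dt\lesssim m^2D$.
\end{proof}

\subsection{Differentiating in the covariance}
Let $E_j(F)$ be the error of best uniform approximation of $F$ on $[0,1]$ by
polynomials of degree at most $j$. We need two classical facts. Markov's
inequality states that $\|P'\|_\infty\le2(\deg P)^2\|P\|_\infty$ on $[0,1]$.
Akhiezer's theorem \cite{Ak} states the following. Suppose that $F$ is real on
$[0,1]$, and analytic and bounded by one inside the ellipse with foci $0,1$ whose
semi-axes sum to $R/2$. Then $E_j(F)\le CR^{-j}$, with $C$ independent of $R>1$.

Put $\beta(u)=ue^{-u^2/2}$. For $x\in\R^n$ and $y\in\Sd$, define the symmetric
matrix
\[
A(x,y)=\int\beta(z\cdot x)\,s_y(z)\Bigl(zz^T-\frac In\Bigr)\,d(\nu-\sigma)(z).
\]

\begin{lemma}\label{l.HS}
For all $x$ and $y$, $\|A(x,y)\|_{\HS}\lesssim m^2D/\sqrt n$.
\end{lemma}

\begin{proof}
Fix $V\in\mathcal B_+$, and let $\phi(u)=\sqrt{2/\pi}\int_0^ue^{-t^2/2}dt$. If
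$x'$ is Gaussian with mean $x$ and covariance $\Sigma_s$, then
\[
\E\,s_{x'}(z)=\phi\Bigl(\frac{z\cdot x}{\sqrt{1+sr(z)}}\Bigr)=:\phi_z(s).
\]
Set
\[
\Phi(s)=\int_{\{r\le m^2\}}\phi_z(s)\,s_y(z)\,d\mu(z).
\]
By \eqref{e.hyp} and Lemma~\ref{l.tail}, $|\Phi|\lesssim D$ on $[0,1]$.

The error function $\phi$ is bounded in the sectors $|\arg(\pm u)|\le\pi/4$. So
$w\mapsto\phi(u/\sqrt w)$ is analytic and bounded for $\operatorname{Re}w>0$,
uniformly in real $u$. This half-plane contains the interior of the ellipse with
foci $1$ and $1+r$ that passes through $0$. The semi-axes of that ellipse are
$1+\frac r2$ and $\sqrt{1+r}$, and their sum is $\frac{|r|}{2|\zeta|}$.
Akhiezer's theorem therefore gives $E_j(\phi_z)\lesssim|\zeta|^j$. (If $r=0$,
then $\phi_z$ is constant.) On $\{r\le m^2\}$ we have $|\zeta|\le1-1/m$. As $E_j$
is a seminorm, Lemma~\ref{l.tail} yields
\[
E_j(\Phi)\lesssim D\,(1-1/m)^{j-2m},\qquad j\ge2m .
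\]

For $i\ge1$, let $P_i$ be the best approximation to $\Phi$ of degree at most
$2^im$. Then $\|P_1\|_\infty\lesssim D$ and
$\|P_{i+1}-P_i\|_\infty\lesssim De^{-2^i}$. By Markov's inequality, the series
$\Phi=P_1+\sum_i(P_{i+1}-P_i)$ converges in $C^1[0,1]$, and
$|\Phi'(0)|\lesssim m^2D$. Since
$\phi_z'(0)=-(2\pi)^{-1/2}\beta(z\cdot x)r(z)$, this says that
\[
\Bigl|\int_{\{r\le m^2\}}\beta(z\cdot x)\,s_y\,r\,d\mu\Bigr|\lesssim m^2D .
\]
Replacing $\mu_Z$ by $\nu$ changes this integral by $O(m^2\mu_Z(Z_0))$. Extending
the integral to the whole sphere then changes it by $O(m^2D)$, by
Lemma~\ref{l.core} for $\nu$ and by \eqref{e.sig} for $\sigma$. Thus
$|\tr(A(x,y)V)|\lesssim m^2D$ for all $V\in\mathcal B_+$. Take $V$ proportional
to the positive part of $A(x,y)$, and then to its negative part.
\end{proof}

\subsection{Proof of the lower bound \eqref{e.lower}}
Let $x$ be centered Gaussian with covariance $mI$, and let $y$ be uniform on
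$\Sd$ and independent of $x$. For $z,z'\in\Sd$ with $z\cdot z'=t$, a
two-dimensional Gaussian integral gives
\[
\E\,\beta(z\cdot x)\beta(z'\cdot x)
=\frac{mt}{\bigl((m+1)^2-m^2t^2\bigr)^{3/2}} .
\]
Multiply this by $\E\,s_y(z)s_y(z')=\frac2\pi\arcsin t$, and expand the product
as $\sum_{j\ge1}b_jt^{2j}$. All the $b_j$ are nonnegative. Keeping only the
linear term of the arcsine, we find that
\[
b_j\gtrsim\frac m{(m+1)^3}\sqrt j\,\Bigl(\frac m{m+1}\Bigr)^{2j}
\gtrsim m^{-3/2},\qquad m\le j\le2m .
\]
The Hilbert--Schmidt inner product of $zz^T-I/n$ and $z'z'^T-I/n$ is $t^2-1/n$.
Hence, with $G_j(t)=t^{2j}(t^2-1/n)$,
\[
\E\|A(x,y)\|_{\HS}^2=\sum_{j\ge1}b_jI_j,\qquad
I_j=\iint G_j(z\cdot z')\,d(\nu-\sigma)\,d(\nu-\sigma).
\]
Each $I_j$ is the squared norm of the tensor
$\int z^{\otimes2j}\otimes(zz^T-I/n)\,d(\nu-\sigma)$, so $I_j\ge0$.

Since $D$ is small, $\nu$ has mass at least $1/2$. The diagonal of
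$\nu\times\nu$ therefore contributes at least
$(1-\frac1n)\frac1{2N}\ge\frac1{3N}$ to $I_j$. The rest of $\nu\times\nu$
contributes at least $-n^{-j}$, because $G_j\ge-n^{-j}$. The terms involving
$\sigma$ add up to $(1-2\nu(\Sd))\int G_j(z\cdot z')\,d\sigma(z')\ge-M_j$. By
\eqref{e.mom}, for $j\ge m$,
\[
n^{-j}\le M_j\le(2m/n)^m\le n^{-2m/3}\le N^{-4}.
\]
So $I_j\ge1/(4N)$ for $j\ge m$. Summing over $m\le j\le2m$ and comparing with
Lemma~\ref{l.HS}, we obtain
\[
\frac1{\sqrt m\,N}\lesssim\E\|A(x,y)\|_{\HS}^2\lesssim\frac{m^4D^2}n .
\]
This is \eqref{e.goal}, and the proof of Theorem~\ref{t.disc} is complete. \qed

\end{document}
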